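\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{xspace}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\gnd}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\sol}[1]{S^{(#1)}}
\newcommand{\solt}[2]{S_{#1}^{(#2)}}
\newcommand{\mainalg}{\textsc{SimultaneousGreedys}\xspace}
\newcommand{\knapsackalg}{\textsc{KnapsackSGS}\xspace}

\title{How Many Pairs Can Greedy Lose?\\ A Short Analysis of Simultaneous Greedys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

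\begin{abstract}
We give a short proof of the approximation guarantees of \mainalg, the deterministic algorithm of Feldman, Harshaw and Karbasi for maximizing a non-negative submodular function over an independence system. The algorithm grows several disjoint solutions at once. Its approximation ratio is at most $(k+1)^2/k$ for $k$-extendible systems and $(1+\sqrt{k+2})^2$ for $k$-systems, and at most $k+1$ for monotone objectives. Earlier proofs either maintain auxiliary subsets of the optimum throughout the execution or construct maps from the optimum to the solutions. Our proof counts the element-solution pairs that are unavailable after $t$ iterations, and then sorts one list of marginal gains. Each constraint class enters through a single inequality about two independent sets. The same count also handles nearly linear time implementations and additional knapsack constraints.
\end{abstract}

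\section{Introduction} \label{sec:introduction}

Diminishing returns arise in many selection problems, including the choice of influential members of a network \citep{KKT03} and of sentences for a summary \citep{LB11}. Submodular functions model this behavior, and greedy algorithms are the usual way to maximize them. When the objective is not monotone, however, one early choice can ruin a greedy solution. A common remedy is to build several disjoint solutions and keep the best.

In this paper, we revisit \mainalg, an algorithm of this kind due to \citet{FHK23}. It keeps $\ell$ disjoint solutions and always performs the most profitable feasible insertion into any one of them. The main result of that work is that suitable choices of $\ell$ give ratios of $(k+1)^2/k$ for $k$-extendible systems and $(1+\sqrt{k+2})^2$ for $k$-systems, and $k+1$ in both classes for monotone objectives.

The algorithm takes a few lines to state, but its known analyses are considerably longer. \citet{FHK23} attach a subset of the optimum to every iteration and every solution, require these subsets to satisfy four conditions, and carry a potential inequality through the execution. They construct the subsets forward in time for $k$-extendible systems and backward in time for $k$-systems. Altogether, the proof takes ten lemmata and quotes one more. The simplest alternative we know is due to \citet{HCZTWH21}. It divides the optimal elements into classes for each ordered pair of solutions, constructs a map into each solution, and regroups the resulting charges. It gives a slightly better ratio for $k$-systems, but does not give the bound for $k$-extendible systems.

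Our contribution is a self-contained proof of both guarantees that needs no auxiliary sequence of sets, potential, or charging map. Consider the pairs formed by an optimal element and a solution that does not end up containing it. After $t$ iterations, at most $pt$ of these pairs are unavailable to the algorithm, where $p$ depends only on $\ell$ and the constraint class. Every other pair has a marginal gain no larger than that of the next insertion. Hence, once the pairs are sorted by their final marginal gains, each insertion pays for one block of $p$ consecutive pairs. Submodularity then finishes the proof. Table~\ref{table:summary} compares the three analyses.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
\textbf{Analysis} & \textbf{Objects constructed} & \textbf{$k$-system} & \textbf{$k$-extendible system} \\ \hline
\citet{FHK23} & a set per iteration and solution & $\frac{\ell(k+\ell)}{\ell-1}$ & $\frac{(k+1)^2}{k}$ \\
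\citet{HCZTWH21} & classes of elements and $\ell$ maps & $\frac{\ell(k+\ell-1)}{\ell-1}$ & (no separate bound) \\
\textbf{This work} & one sorted list & $\frac{\ell(k+\ell-1)}{\ell-1}$ & $\frac{(k+1)^2}{k}$
\end{tabular}
\caption{Analyses of \mainalg for non-monotone objectives. The third column holds for every $\ell \geq 2$, and the fourth takes $\ell = k+1$.}
\label{table:summary}
\end{table}

\paragraph{Organization}
Section~\ref{sec:related-work} discusses earlier work and the ideas we borrow from it, and Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:main-alg} states the algorithm and proves the main result in full. Section~\ref{sec:knapsack}, which that proof does not need, applies the same count to the nearly linear time and knapsack variants. Section~\ref{sec:conclusion} concludes.

\subsection{Related Work} \label{sec:related-work}

The greedy algorithm is a $k$-approximation over $k$-systems for linear objectives \citep{Jenkyns76,KH78}, and a $(k+1)$-approximation for monotone submodular objectives \citep{FNW78}. These classical proofs compare each prefix of the greedy solution with the optimal elements that it excludes; \citet{CCPV11} give a version that divides the optimum into groups of size $k$. We take the idea of counting along prefixes from these works. Our observation is that, applied to element-solution pairs, a single such count absorbs all the interaction between the solutions. The class of $k$-extendible systems is due to \citet{Mestre06}, and the exchange step in our Lemma~\ref{lem:extendible} is the standard one from his analysis of greedy.

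For non-monotone objectives, \citet{GRST10} built disjoint greedy solutions one after another, and \citet{FHK17} obtained the ratio $(k+1)^2/k$ in expectation for $k$-extendible systems by subsampling. Two solutions were grown side by side by \citet{AKS19} for a knapsack constraint, by \citet{Kuhnle19} for a cardinality constraint, and by \citet{HCCW20} for matroids and $k$-systems. The fact that disjoint solutions cannot all greatly damage the optimum is a special case of Lemma~2.2 of \citet{BFNS14}; we derive the case we need directly from submodularity. For the narrower class of matroid $k$-parity constraints, \citet{FW26} recently reached $0.819k + \cO(k^{2/3})$ by combining greedy with local search.

The works closest to ours are \citet{FHK23} and \citet{HCZTWH21}. From the former we take the algorithms, the plan of bounding the sum of the values of all $\ell$ solutions, and the use of one parameter $p$ for both constraint classes. The latter studies a randomized generalization of \mainalg, and the bound for general $\ell$ in Theorem~\ref{thm:system} is the deterministic case of its Theorem~1. The thresholding techniques in Section~\ref{sec:knapsack} come from \citet{BV14} and \citet{MBK16}.

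\section{Preliminaries} \label{sec:preliminaries}

\subsection{Submodular functions}

Let $\gnd$ be a ground set of $n \geq 1$ elements. A function $f\colon 2^\gnd \to \mathbb{R}$ is \emph{submodular} if $f(X \cup Y) + f(X \cap Y) \leq f(X) + f(Y)$ for all $X, Y \subseteq \gnd$, and \emph{monotone} if $f(X) \leq f(Y)$ whenever $X \subseteq Y$. We write $X + u = X \cup \{u\}$, $f(X \mid Y) = f(X \cup Y) - f(Y)$ and $f(u \mid Y) = f(\{u\} \mid Y)$.

We use two immediate consequences of submodularity. The first is diminishing returns: $f(u \mid Y) \leq f(u \mid X)$ whenever $X \subseteq Y$ and $u \notin Y$. The second is that, for every set $Y$,
\begin{equation} \label{eq:subadditive}
f(X_1 \cup \dots \cup X_s \mid Y) \leq \sum_{i=1}^s f(X_i \mid Y) \qquad \text{if $X_1, \dotsc, X_s$ are pairwise disjoint.}
\end{equation}
For $s = 2$ this is the definition applied to $X_1 \cup Y$ and $X_2 \cup Y$, and induction gives the rest.

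\subsection{Independence systems}

An \emph{independence system} $(\gnd, \cI)$ is a non-empty family $\cI \subseteq 2^\gnd$ closed under taking subsets. Its members are called \emph{independent}, and its \emph{rank} $r$ is the largest size of a member. A \emph{base} of a set $X$ is an inclusion-wise maximal independent subset of $X$. For a positive integer $k$, the system is
\begin{itemize}
\item a \emph{$k$-system} if, for every $X \subseteq \gnd$, the sizes of any two bases of $X$ are within a factor of $k$;
\item \emph{$k$-extendible} if, whenever $C \subseteq B \in \cI$, $u \notin B$ and $C + u \in \cI$, some $Y \subseteq B \setminus C$ with $|Y| \leq k$ satisfies $(B \setminus Y) + u \in \cI$.
\end{itemize}
An independent set $A$ \emph{blocks} an element $o$ if $A + o \notin \cI$. We denote by $b(A, B)$ the number of elements of $B$ that $A$ blocks.

\subsection{Problem statement}

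We are given a non-negative submodular function $f$ and an independence system $(\gnd, \cI)$ through value and independence oracles, and we wish to maximize $f$ over $\cI$. Let $\OPT$ be an optimal solution. An algorithm has approximation ratio at most $\alpha$ if its output $S$ always satisfies $f(\OPT) \leq \alpha f(S)$. Elements that belong to no feasible set can be discarded, so we assume that all singletons are feasible.

\section{Simultaneous Greedys} \label{sec:main-alg}

Algorithm~\ref{alg:main} is the algorithm of \citet{FHK23}. Ties may be broken arbitrarily. We call an element \emph{unused} while it belongs to none of the solutions.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\mainalg($\gnd, f, \cI, \ell$)} \label{alg:main}
Set $\sol{j} \gets \varnothing$ for $j = 1, \dotsc, \ell$.\;
\While{some pair $(u,j)$ has $u$ unused, $\sol{j} + u \in \cI$ and $f(u \mid \sol{j}) > 0$}{
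Choose such a pair with the largest $f(u \mid \sol{j})$, and insert $u$ into $\sol{j}$.\;
}
\Return{a set $S$ of largest value among $\sol{1}, \dotsc, \sol{\ell}$.}
\end{algorithm}

\begin{observation} \label{obs:runtime}
\mainalg makes $\cO(\ell^2 rn)$ oracle calls.
\end{observation}
\begin{proof}
The solutions stay independent, so there are at most $\ell r$ insertions. Each search for a pair takes $\cO(\ell n)$ calls.
\end{proof}

The next two theorems contain the main result of \citet{FHK23} (Theorems~2 and~3 in the arXiv version). The bounds on oracle calls follow from Observation~\ref{obs:runtime}.

\begin{theorem} \label{thm:extendible}
Let $(\gnd, \cI)$ be $k$-extendible. With $\ell = k+1$, \mainalg makes $\cO(k^2 rn)$ oracle calls and has approximation ratio at most $(k+1)^2/k$. If $f$ is monotone, the ratio is at most $k+1$ for every $1 \leq \ell \leq k+1$.
\end{theorem}

\begin{theorem} \label{thm:system}
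Let $(\gnd, \cI)$ be a $k$-system. For every $\ell \geq 2$, \mainalg has approximation ratio at most $\ell(k+\ell-1)/(\ell-1)$. In particular, with $\ell = \lfloor 2 + \sqrt{k+2} \rfloor$ it makes $\cO(krn)$ oracle calls and has ratio at most $(1 + \sqrt{k+2})^2$. If $f$ is monotone and $\ell = 1$, the ratio is at most $k+1$.
\end{theorem}

Section~\ref{sec:meta} reduces both theorems to one inequality about independent sets. Sections~\ref{sec:extendible} and~\ref{sec:system} verify it for the two classes.

\subsection{Meta-analysis for approximation guarantees} \label{sec:meta}

\begin{proposition} \label{prop:meta}
Let $p$ be a positive integer such that
\begin{equation} \label{eq:condition}
b(A, \OPT) + (\ell - 1)\,|A \cap \OPT| \leq p\,|A| \qquad \text{for every } A \in \cI .
\end{equation}
Then the output of \mainalg satisfies $(p+1) f(S) \geq (1 - 1/\ell) f(\OPT)$. If $f$ is monotone, it satisfies $(p+1) f(S) \geq f(\OPT)$.
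\end{proposition}

Suppose that the algorithm makes $T$ insertions. Let $\solt{t}{j}$ be the $j$-th solution at \emph{time} $t$, that is, after $t$ insertions, and from now on let $\sol{j} = \solt{T}{j}$. Let $g_t > 0$ be the marginal gain of insertion $t$, and put $g_{T+1} = 0$. The gains telescope, so
\begin{equation} \label{eq:gains}
\sum_{t=1}^T g_t = \sum_{j=1}^\ell \bigl( f(\sol{j}) - f(\varnothing) \bigr) \leq \ell f(S) .
\end{equation}
Let $P$ be the set of pairs $(o,j)$ with $1 \leq j \leq \ell$ and $o \in \OPT \setminus \sol{j}$. A pair of $P$ is \emph{open} at time $t$ if $o$ is unused at that time and $\solt{t}{j} + o \in \cI$. Otherwise, it is \emph{lost} at time $t$.

\begin{lemma} \label{lem:count}
Under Condition~\eqref{eq:condition}, at most $pt$ pairs are lost at time $t$, for every $0 \leq t \leq T$.
\end{lemma}
\begin{proof}
If $(o,j)$ is lost, then $o$ is blocked by the $j$-th solution or belongs to a different solution. A solution $A = \solt{t}{i}$ accounts for at most $b(A, \OPT)$ pairs of the first kind and at most $(\ell-1)|A \cap \OPT|$ of the second, and hence for at most $p|A|$ in all. The sizes of the solutions at time $t$ add up to $t$.
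\end{proof}

\begin{lemma} \label{lem:sort}
Let $h_1, \dotsc, h_T \geq 0$ and $h_{T+1} = 0$. Suppose that a finite list of reals has at most $pt$ entries larger than $h_{t+1}$, for every $0 \leq t \leq T$. Then its sum is at most $p \sum_{t=1}^T h_t$.
\end{lemma}
\begin{proof}
Sort the list in non-increasing order. Every entry after position $pt$ is at most $h_{t+1}$. Thus, the first $p$ entries are at most $h_1$, the next $p$ are at most $h_2$, and so on, and any entries after position $pT$ are non-positive.\footnote{Integrality of $p$ is only a convenience. For real $p > 0$, spread the $i$-th entry over the interval $(i-1, i]$ and integrate over the blocks $(pt, pt+p]$. Theorem~\ref{thm:system} therefore holds for real $k \geq 1$ as well.}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meta}]
If $(o,j)$ is open at time $t$, then
\[
f(o \mid \sol{j}) \leq f(o \mid \solt{t}{j}) \leq g_{t+1} .
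\]
The first inequality is diminishing returns. The second is the greedy rule if $t < T$, and the stopping rule if $t = T$. By Lemma~\ref{lem:count}, the list of values $f(o \mid \sol{j})$ for $(o,j) \in P$ therefore has at most $pt$ entries larger than $g_{t+1}$. By Lemma~\ref{lem:sort} and Inequality~\eqref{eq:gains}, its sum is at most $p \ell f(S)$.

Let $U$ be the union of the final solutions. We apply Inequality~\eqref{eq:subadditive} first to these disjoint solutions with $Y = \OPT$, and then, for each $j$, to the singletons of $\OPT \setminus \sol{j}$ with $Y = \sol{j}$. This gives
\begin{equation} \label{eq:chain}
f(\OPT \cup U) + (\ell - 1) f(\OPT)
\leq \sum_{j=1}^\ell f(\OPT \cup \sol{j})
\leq \ell f(S) + \sum_{(o,j) \in P} f(o \mid \sol{j}) .
\end{equation}
The right side is at most $(p+1) \ell f(S)$. The term $f(\OPT \cup U)$ is non-negative, and is at least $f(\OPT)$ if $f$ is monotone. Dividing by $\ell$ proves both claims.
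\end{proof}

\subsection{Analysis for \texorpdfstring{$k$}{k}-Extendible Systems} \label{sec:extendible}

\begin{lemma} \label{lem:extendible}
In a $k$-extendible system, $b(A,B) \leq k\,|A \setminus B|$ for all $A, B \in \cI$.
\end{lemma}
\begin{proof}
We use induction on $|A \setminus B|$. If $A \subseteq B$, then $A$ blocks no element of $B$. Otherwise, take $u \in A \setminus B$. Since $(A \cap B) + u \in \cI$, some $Y \subseteq B \setminus A$ with $|Y| \leq k$ makes $B' = (B \setminus Y) + u$ independent. Now $B \subseteq B' \cup Y$ and $|A \setminus B'| = |A \setminus B| - 1$, so $b(A,B) \leq b(A,B') + k \leq k|A \setminus B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extendible}]
By Lemma~\ref{lem:extendible}, the left side of Condition~\eqref{eq:condition} is at most $k|A \setminus \OPT| + (\ell-1)|A \cap \OPT|$. The condition thus holds with $p = \max\{k, \ell-1\}$, which equals $k$ for $\ell \leq k+1$. Proposition~\ref{prop:meta} gives the ratio $k+1$ for monotone $f$. For general $f$ and $\ell = k+1$, it gives $(k+1)/(1 - \frac{1}{k+1}) = (k+1)^2/k$.
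\end{proof}

\subsection{Analysis for \texorpdfstring{$k$}{k}-Systems} \label{sec:system}

\begin{lemma} \label{lem:system}
In a $k$-system, $b(A,B) + |A \cap B| \leq k\,|A|$ for all $A, B \in \cI$.
\end{lemma}
\begin{proof}
Let $C$ be the set of elements of $B$ that $A$ blocks. Then $C$ is disjoint from $A$, and $A$ is a base of $A \cup C$. The set $C \cup (A \cap B) \subseteq B$ is independent, so it extends to a base of $A \cup C$. Its size is therefore at most $k|A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
By Lemma~\ref{lem:system}, the left side of Condition~\eqref{eq:condition} is at most $k|A| + (\ell-2)|A \cap \OPT|$. The condition thus holds with $p = k + \max\{\ell-2, 0\}$. For $\ell = 1$ and monotone $f$, Proposition~\ref{prop:meta} gives the ratio $k+1$. For $\ell \geq 2$ and general $f$, it gives
\[
\frac{\ell(k+\ell-1)}{\ell-1} = k + \ell + \frac{k}{\ell-1} .
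\]
If $s = \sqrt{k+2}$ and $\ell = \lfloor 2+s \rfloor$, then $\ell \leq 2+s$ and $k/(\ell-1) < k/s < s$. The ratio is then less than $k + 2 + 2s < (1+s)^2$.
\end{proof}

\section{Nearly Linear Time and Knapsack Constraints} \label{sec:knapsack}

Lemma~\ref{lem:count} and Inequalities~\eqref{eq:gains} and~\eqref{eq:chain} do not use the greedy rule. They hold whenever disjoint independent solutions are grown one element at a time and the output is at least as good as each of them. We can therefore reuse them for the faster variant of \citet{FHK23}.

In this section, a feasible set $X$ must be independent and also satisfy $c_i(X) \leq 1$ for $m \geq 0$ non-negative additive functions $c_1, \dotsc, c_m$. As before, singletons are feasible and $\OPT$ is an optimal feasible set. Put $c = c_1 + \dots + c_m$, so that $c(\OPT) \leq m$, and let $\Delta = \max_{u \in \gnd} f(\{u\})$. By submodularity and non-negativity, every non-empty set has value at most $n\Delta$. If $\Delta = 0$ the empty set is optimal, so we assume that $\Delta > 0$. Let $\gamma = 1$ if $f$ is monotone, and $\gamma = 1 - 1/\ell$ otherwise.

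Algorithm~\ref{alg:knapsack} takes an accuracy $\eps \in (0, 1/2)$ and a density threshold $\rho > 0$. Its outer loop makes $\cO(\eps^{-1} \log(n/\eps))$ \emph{passes}, each using $\cO(\ell n)$ oracle calls and $\cO((m+1) \ell n)$ arithmetic operations.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\knapsackalg($\gnd, f, \cI, \ell, \rho, \eps$)} \label{alg:knapsack}
Set $\sol{j} \gets \varnothing$ for $j = 1, \dotsc, \ell$, and $\tau \gets \Delta$.\;
\While{$\tau > \eps \Delta / n$}{
\For{each $u \in \gnd$ and $1 \leq j \leq \ell$}{
\If{$u$ is unused, $\sol{j} + u \in \cI$ and $f(u \mid \sol{j}) \geq \max\{\tau, \rho\, c(u)\}$}{
Insert $u$ into $\sol{j}$ if this violates no knapsack; otherwise, record an \emph{overflow}.\;
}
}
Set $\tau \gets (1-\eps)\tau$.\;
}
\Return{a set $S$ of largest value among $\sol{1}, \dotsc, \sol{\ell}$ and all singletons.}
\end{algorithm}

\begin{proposition} \label{prop:knapsack}
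If \knapsackalg records an overflow, then $\rho < \min\{2f(S), n\Delta\}$. If it records none and Condition~\eqref{eq:condition} holds, then
\[
\gamma f(\OPT) \leq \frac{p+1}{1-\eps} f(S) + m\rho .
\]
\end{proposition}
\begin{proof}
Suppose that an overflow occurs when $u$ is considered for a current solution $X$. Every element of $X + u$ passed the density test, so $f(X+u) \geq \rho\, c(X+u) > \rho$. On the other hand, $f(X+u) \leq n\Delta$ and $f(X+u) \leq f(X) + f(\{u\}) \leq 2f(S)$.

Now suppose that no overflow occurs. We use the notation of Section~\ref{sec:meta} and put $\theta = \eps\Delta / ((1-\eps)n)$. We claim that every pair $(o,j)$ open at time $t$ satisfies
\begin{equation} \label{eq:approx}
f(o \mid \sol{j}) - \theta - \rho\, c(o) \leq \frac{g_{t+1}}{1-\eps} .
\end{equation}
If $t < T$ and insertion $t+1$ occurs in the first pass, then $f(o \mid \sol{j}) \leq \Delta \leq g_{t+1}$. Otherwise, consider the pass just before the one containing insertion $t+1$, or the last pass if $t = T$. Its threshold $\tau$ is at most $g_{t+1}/(1-\eps)$ in the former case and at most $\theta$ in the latter. When this pass examined $(o,j)$, the element $o$ was unused and the $j$-th solution was some $X \subseteq \solt{t}{j}$, so $X + o \in \cI$. Neither an insertion nor an overflow followed, and hence $f(o \mid \sol{j}) \leq f(o \mid X) < \tau + \rho\, c(o)$. This proves the claim.

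By Lemma~\ref{lem:count}, we may apply Lemma~\ref{lem:sort} with $h_t = g_t/(1-\eps)$ to the left sides of Inequality~\eqref{eq:approx} over all $(o,j) \in P$. Using Inequality~\eqref{eq:gains} and $\Delta \leq f(S)$, we get
\[
\frac{1}{\ell} \sum_{(o,j) \in P} f(o \mid \sol{j})
\leq \frac{p}{1-\eps} f(S) + n\theta + m\rho
\leq \frac{p+\eps}{1-\eps} f(S) + m\rho .
\]
It remains to substitute this into Inequality~\eqref{eq:chain}, whose left side is at least $\ell \gamma f(\OPT)$.
\end{proof}

\citet{FHK23} choose $\rho$ by a binary search guided by overflows. We use the following version of their idea, which differs from theirs in its details.

\begin{theorem} \label{thm:knapsack}
Under Condition~\eqref{eq:condition}, $\cO(\log(2 + \eps^{-1} \log n))$ runs of \knapsackalg suffice to find a feasible set $S$ with
\[
\gamma f(\OPT) \leq \frac{p+1+2m}{1-\eps} f(S) .
\]
\end{theorem}
\begin{proof}
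Let $\rho_i = 2(1+\eps)^i \Delta$ for $0 \leq i \leq q = 1 + \lceil \log_{1+\eps} n \rceil$. Call an index $i$ \emph{low} if $i = 0$ or the run with $\rho_i$ overflows. Since $\rho_q \geq n\Delta$, the index $q$ is not low. A binary search that keeps its left endpoint low and its right endpoint not low finds a low index $i$ such that $i+1$ is not low. Let $S$ be the best output of the runs made, including the run with $\rho_{i+1}$.

We have $\rho_i \leq 2f(S)$, by Proposition~\ref{prop:knapsack} if $i \geq 1$, and because $\Delta \leq f(S)$ if $i = 0$. Thus, $\rho_{i+1} \leq 2f(S)/(1-\eps)$. The run with $\rho_{i+1}$ has no overflow, so Proposition~\ref{prop:knapsack} gives the claim.
\end{proof}

Substituting the values of $p$ from Sections~\ref{sec:extendible} and~\ref{sec:system}, we obtain the following ratios, each multiplied by $(1-\eps)^{-1}$, with $\tilde{\cO}(\ell n/\eps)$ oracle calls. Here $\tilde{\cO}$ hides logarithmic factors.
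\begin{itemize}
\item For $k$-extendible systems, $\ell = M+1$ with $M = \max\{k, \lceil \sqrt{2m+1} \rceil\}$ gives $M + 2m + 2 + (2m+1)/M$.
\item For $k$-systems, $\ell = \lfloor 2 + \sqrt{k+2m+2} \rfloor$ gives $(1 + \sqrt{k+2m+2})^2$, by the calculation in the proof of Theorem~\ref{thm:system} with $k+2m$ in place of $k$.
\item For monotone objectives in either class, $\ell = 1$ gives $k + 2m + 1$.
\end{itemize}
These are at least as good as the corresponding ratios of \citet{FHK23}. When $m = 0$, no overflow is possible and a single run suffices.

\section{Conclusion} \label{sec:conclusion}

We have derived the guarantees of \mainalg from a count of lost pairs and a sorting step. The count also explains the gap between the two guarantees. An inserted element can cost other pairs in two ways: by blocking optimal elements in its own solution, or by being an optimal element that the other solutions can no longer take. In a $k$-extendible system, the optimal elements of a solution add nothing to the bound on blocking, so $p$ is the larger of the two costs and $\ell$ can grow to $k+1$ without increasing it. In a $k$-system, the bounds on the two costs add, and balancing their sum against the factor $1 - 1/\ell$ produces the term of order $\sqrt{k}$.

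\end{document}
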